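\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts,mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[headings]{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FullN}{\mathfrak{N}}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\DNS}{\mathbf{DNS}}
\newcommand{\TAnn}{\mathbf{TA}^{\lnot\lnot}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\LEM}[1]{{#1}\text{-}\mathbf{LEM}}
\newcommand{\DNE}[1]{{#1}\text{-}\mathbf{DNE}}
\newcommand{\WLEM}[1]{{#1}\text{-}\mathbf{WLEM}}
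\newcommand{\Sch}[2]{{#1}\text{-}{#2}}
\newcommand{\SDNE}{\DNE{\Sigma_{n+1}}}
\newcommand{\PPDNE}{\DNE{(\Pi_{n+1}\lor\Pi_{n+1})}}
\newcommand{\Ax}{\mathbf{A}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\title{The propositional logic of semi-classical axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine all propositional relations between semi-classical axioms over Heyting arithmetic $\HA$.
By a semi-classical axiom we mean any classical tautology restricted to $\Sigma_{n+1}$ formulas, taken together with $\LEM{\Sigma_n}$.
First, we give a propositional calculus that is complete for deriving such an axiom from other schemes.
It yields a decision procedure, and shows that the double negations of true sentences never help in such a derivation.
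Next, we introduce loop models and prove that a propositional combination of semi-classical axioms is provable in $\HA$ exactly when it follows intuitionistically from the Horn implications between them.
In particular, $\SDNE$ and $\PPDNE$ generate a free Heyting algebra, which extends a separation theorem of Nakata from one propositional formula to all of them.
As a by-product, $\HA$ has the de Jongh property for every intermediate logic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Semi-classical axioms}
Restricting a classical tautology to one level of the arithmetical hierarchy gives a theory between Heyting arithmetic $\HA$ and Peano arithmetic $\PA$.
Akama, Berardi, Hayashi and Kohlenbach \cite{ABHK} arranged the restrictions of the law of excluded middle ($\mathbf{LEM}$) and of double negation elimination ($\mathbf{DNE}$) into a hierarchy, and Fujiwara and Kurahashi \cite{FK22} refined it.
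The double negation of such an axiom, that is, of its universal closure, is in general still unprovable in $\HA$.
These double negations are needed for prenex normal form theorems \cite{FK21}.
At the first level, Fujiwara and Kohlenbach \cite{FK18} determined the relations within a list of them.

\subsection{Separation by realizability}
Nakata \cite[Section~6.4]{Nakata} combined the $j$-translation with Kripke forcing and proved that, for every $n$,
\begin{equation}\label{eq:nakata}
\begin{aligned}
\HA+\SDNE&+\lnot\lnot(\PPDNE)\\
&\nvdash\PPDNE.
\end{aligned}
\end{equation}
As explained there, Kohlenbach \cite{Erratum} had obtained a related separation at the first level by functional interpretation, and his argument allows the double negation shift $\DNS$ for all formulas.
More recently, Kajikawa, Kaku, Kihara and Nakata \cite{KKKN} separated several families of weak forms of Markov's principle, $\mathbf{LLPO}$ and the weak law of excluded middle.
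They use subtoposes of the modified realizability topos, which also satisfy variants of Church's thesis.

\subsection{Separation by Kripke models}
Another approach goes back to Smory\'nski \cite{Smorynski}, who built Kripke models of $\HA$ from finite trees of models of $\PA$, each definable in its predecessor.
Fujiwara, Ishihara, Nemoto, Suzuki and Yokoyama \cite{FINSY} developed it into a general method.
They associate an \emph{extended frame} with a propositional Kripke model, and obtain a sufficient condition for one omniscience principle to be underivable from others (see also \cite{FujiwaraTalk} for the $\Sigma_n$-hierarchy).
In a different direction, de Jongh, Verbrugge and Visser \cite{dJVV} proved that if an intermediate logic $\Lambda$ has the finite frame property, then the propositional logic of $\HA+\Lambda$ is exactly $\Lambda$.
This is called the \emph{de Jongh property} for $\Lambda$.

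\subsection{Contributions}
Statement \eqref{eq:nakata} says that one propositional formula, $p\land\lnot\lnot q\to q$, is unprovable for one pair of axioms.
We answer the corresponding question for every propositional formula and every finite list of semi-classical axioms.
Our notion of semi-classical axiom (Definition~\ref{def:sca}) allows an arbitrary tautology at an arbitrary level, and covers the hierarchy of \cite{ABHK}.

First, we show that the derivability of a semi-classical axiom $Q$ from any set of schemes is equivalent to derivability in an explicit propositional calculus (Theorem~\ref{thm:calculus}, Corollary~\ref{cor:decide}).
The hypotheses may mix all levels and may include an intermediate logic.
The answer does not change if we add $\DNS$, or even $\lnot\lnot\varphi$ for every true sentence $\varphi$.
For finitely many restricted schemes, it is decidable.
Our countermodels are a form of extended frames.
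The new points are that this kind of model is \emph{complete} for the problem, and that the frame need not be finite.
The second point also gives the de Jongh property for every intermediate logic (Theorem~\ref{thm:dejongh}), which as far as we know was open.

All these countermodels satisfy $\DNS$, so they cannot refute the double negation of an axiom.
We therefore introduce \emph{loop models}, and use them to prove our main result (Theorem~\ref{thm:main}):
\begin{quote}
A propositional combination of semi-classical axioms is provable in $\HA$ if and only if it follows, in intuitionistic propositional logic, from the provable implications $Q_1\land\dots\land Q_m\to Q$ between these axioms. This is decidable.
\end{quote}
For the two axioms in \eqref{eq:nakata}, the provable combinations are exactly the instances of intuitionistic tautologies (Corollary~\ref{cor:pair}).

Finally, one may ask whether $\LEM{\Sigma_n}$ can be dropped from the definition of a semi-classical axiom.
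It cannot: the main theorem and the two conservation results both become false (Proposition~\ref{prop:limits}).
One of the counterexamples shows that a double negation shift assumed in \cite{FK22} cannot be omitted.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:blocks} constructs the Kripke models used throughout.
Section~\ref{sec:calculus} treats the calculus and the de Jongh property.
Section~\ref{sec:loop} defines loop models and proves their soundness.
Section~\ref{sec:main} contains the main theorem and the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arithmetic}
The language $\Lang$ of $\HA$ has symbols for all primitive recursive functions.
The class $\Sigma_0=\Pi_0$ consists of the quantifier-free formulas.
A $\Sigma_{n+1}$ (resp.\ $\Pi_{n+1}$) formula is a $\Pi_n$ (resp.\ $\Sigma_n$) formula preceded by a possibly empty string of existential (resp.\ universal) quantifiers.
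We use the following standard facts; see \cite{ABHK,FK21,FK22}.

\begin{fact}\label{fact:basic}
Let $n\geq 0$.
\begin{enumerate}
\item Up to equivalence in $\HA$, the class $\Sigma_n$ is closed under $\land$, $\lor$ and bounded universal quantification, and $\Pi_n$ is closed under $\land$.
\item There is a $\Sigma_n$ formula $U_n[x]$ such that every $\Sigma_n$ formula is equivalent in $\HA$ to $U_n[g(\vec x)]$ for some primitive recursive $g$. The same holds for $\Pi_n$.
\item $\HA+\LEM{\Sigma_n}$ proves $\LEM{\Pi_n}$. Up to equivalence in this theory, negation exchanges $\Sigma_n$ and $\Pi_n$, and $\Pi_{n+1}$ consists of the negations of $\Sigma_{n+1}$ formulas.
\end{enumerate}
\end{fact}

For $\pi\in\Pi_n$, the theory $\HA+\LEM{\Sigma_n}$ proves $((\exists x.\pi)\to\psi)\leftrightarrow\forall x.(\lnot\pi\lor\psi)$.
Hence, up to equivalence in this theory,
\begin{equation}\label{eq:imp}
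\varphi\in\Sigma_{n+1},\quad \psi\in\Sigma_m,\quad m\geq n\quad\Longrightarrow\quad(\varphi\to\psi)\in\Pi_{m+1}.
\end{equation}

We write $\DNS$ for the scheme $(\forall x.\lnot\lnot\varphi)\to\lnot\lnot\forall x.\varphi$, where $\varphi$ is arbitrary, and put
\[\TAnn\coloneqq\{\,\lnot\lnot\varphi\mid\varphi\text{ is a sentence true in }\N\,\}.\]
The universal closure of an instance of $\DNS$ is true and is equivalent to its own double negation.
Thus $\HA+\TAnn$ proves $\DNS$.

\subsection{Schemes}
A \emph{scheme} is a propositional formula in which each variable has a \emph{sort}: one of the classes $\Sigma_j$, $\Pi_j$, or the class of all formulas.
Its instances are obtained by substituting $\Lang$-formulas of the right sorts and taking the universal closure.
A scheme is \emph{restricted} if every sort in it is some $\Sigma_j$ or $\Pi_j$.
By Fact~\ref{fact:basic}~(2), we may treat a restricted scheme as a single sentence.

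For a propositional formula $\beta$, we write $\Sch{\Sigma_j}{\beta}$ for the scheme in which all variables of $\beta$ have sort $\Sigma_j$, and similarly for $\Pi_j$.
The names $\mathbf{LEM}$, $\mathbf{WLEM}$ and $\mathbf{DNE}$ stand for $p\lor\lnot p$, $\lnot p\lor\lnot\lnot p$ and $\lnot\lnot p\to p$.
For an intermediate logic $\Lambda$, the theory $\HA+\Lambda$ contains all arithmetical instances of the formulas in $\Lambda$.

\begin{definition}\label{def:sca}
A \emph{semi-classical axiom} is a sentence of the form
\[\Ax_n(\beta)\coloneqq\LEM{\Sigma_n}\land\Sch{\Sigma_{n+1}}{\beta},\]
where $n\geq0$ and $\beta$ is a classical tautology.
\end{definition}

Note that $\Ax_n(\beta)$ follows from $\LEM{\Sigma_{n+1}}$.
For $n=0$, the first conjunct is provable in $\HA$.

\begin{example}\label{ex:abhk}
Each of the following axioms implies $\LEM{\Sigma_n}$ \cite{ABHK}.
By Fact~\ref{fact:basic}~(3), it is therefore equivalent to $\Ax_n(\beta)$ for the indicated $\beta$:
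\[\begin{array}{l@{\qquad}l}
\LEM{\Sigma_{n+1}} & p\lor\lnot p,\\
\LEM{\Pi_{n+1}} & \lnot p\lor\lnot\lnot p,\\
\SDNE & \lnot\lnot p\to p,\\
\PPDNE & \lnot\lnot(\lnot p\lor\lnot q)\to\lnot p\lor\lnot q,\\
\LEM{\Delta_{n+1}} & (p\leftrightarrow\lnot q)\to p\lor\lnot p.
\end{array}\]
\end{example}

\subsection{Propositional Kripke models}
For a set $\Theta$ of propositional formulas, $\Theta\vdash_{\IPC}A$ means that $A$ is intuitionistically derivable from $\Theta$, without a substitution rule.
Given a set of variables, the \emph{canonical model} $K_\Theta$ is the set of consistent prime theories containing $\Theta$, ordered by inclusion.
It satisfies $w\Vdash A$ iff $A\in w$, and $\Theta\vdash_{\IPC}A$ iff every point forces $A$ (see \cite[Chapter~2]{TvD}).
By Zorn's lemma, every point lies below a maximal point.

\section{Towers and blocks}\label{sec:blocks}

\subsection{Towers of models}
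By a \emph{tree} we mean a finite poset with a least element $r$ in which the elements below any given element form a chain.
Let $\FullN$ be the expansion of $\N$ by \emph{all} relations on $\N$; we use the same letter for a relation and its symbol.
A model of $\Th(\FullN)$ is called \emph{full}.

\begin{definition}\label{def:tower}
An \emph{$n$-tower} on a tree $T$ is a family $(M_t)_{t\in T}$ of models of $\PA$, possibly with extra relation symbols, together with commuting $\Lang$-embeddings $M_s\to M_t$ for $s\leq t$, such that:
\begin{itemize}
\item[(T1)] the embeddings preserve and reflect the $\Sigma_n$ formulas of $\Lang$;
\item[(T2)] each $M_s$ satisfies induction for every subset of $M_s$ that is definable with parameters in the many-sorted structure $M_{\geq s}$ formed by the $M_t$ with $t\geq s$ and their embeddings.
\end{itemize}
The tower is \emph{marked} by $\Sigma_{n+1}$ sentences $(\theta_t)_{t\in T}$, possibly with parameters from $M_r$, if $M_s\models\theta_t$ holds exactly when $t\leq s$.
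\end{definition}

We write the embeddings as inclusions.
Let $S$ be a recursively axiomatized extension of $\PA$, in $\Lang$ plus finitely many relation symbols.
The \emph{diagram of $U_n$} consists of the true sentences of the forms $U_n[\overline a]$ and $\lnot U_n[\overline a]$.
Let $\Con_n(S)$ be the $\Pi_{n+1}$ sentence saying that $S$ is consistent with this diagram.
We use the arithmetized completeness theorem (see \cite[Section~13.2]{Kaye}) in the following form.

\begin{fact}\label{fact:act}
If $M\models\PA+\Con_n(S)$, then there are a model $M'\models S$ and an $\Lang$-embedding $M\to M'$ satisfying (T1), both definable in $M$.
\end{fact}

Here $M'$ is the Henkin model, built in $M$, of $S$ and the diagram of $U_n$.
The embedding sends $a$ to the value of the $a$-th numeral, and (T1) follows from Fact~\ref{fact:basic}~(2).
The next lemma is the usual relativization of Solovay's construction \cite{Solovay}.

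\begin{lemma}\label{lem:solovay}
Suppose that $S$ contains induction for its whole language and holds in an expansion of $\N$.
For every tree $T$ and every $n$, there is an $n$-tower on $T$ of models of $S$, marked by sentences without parameters.
\end{lemma}
\begin{proof}
Consider proofs from $S$ and the diagram of $U_n$, coded so that a provable sentence has arbitrarily large proofs.
This proof predicate is $\Delta_{n+1}$ in $\PA$.
By the diagonal lemma, define in $\PA$ a function $h$ into $T$ by $h(0)=r$ and
\[h(x+1)=\begin{cases}t&\text{if }t>h(x)\text{ and }x\text{ is a proof of }\lnot\lambda_t,\\ h(x)&\text{otherwise,}\end{cases}\]
where $\lambda_t$ says that $h$ is eventually equal to $t$.
Then $\PA$ proves that $h$ is monotone, that exactly one $\lambda_t$ holds, and that $\lambda_s\to\Con_n(S+\lambda_t)$ for $s<t$.
The graph of $h$ is $\Sigma_{n+1}$ in $\PA$, so $\exists x.\,h(x)\geq t$ is equivalent to a $\Sigma_{n+1}$ sentence $\theta_t$.
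Under $\lambda_s$, the sentence $\theta_t$ holds iff $t\leq s$.

If $\lambda_t$ were true for some $t\neq r$, then $\lnot\lambda_t$ would follow from $S$ and true sentences, which is absurd.
So the given expansion of $\N$ satisfies $\lambda_r$, and we take it as $M_r$.
Given $M_s\models S+\lambda_s$ and an immediate successor $t$ of $s$, Fact~\ref{fact:act} provides $M_t\models S+\lambda_t$.
The whole of $M_{\geq s}$ is definable in $M_s$, which gives (T2).
\end{proof}

\begin{lemma}\label{lem:full}
For every tree $T$ and every $n$, there is a marked $n$-tower on $T$ all of whose models are full.
\end{lemma}
\begin{proof}
Take a many-sorted language with one sort for each $t\in T$, a copy of the language of $\FullN$ on each sort, symbols for the embeddings, and constants $c_t$ of sort $r$.
There is a first-order theory in this language saying that the sorts form an $n$-tower of full models marked by $U_{n+1}[c_t]$.
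Indeed, (T1) and (T2) are axiom schemes.

A finite part of this theory involves finitely many relation symbols and a finite set $\tau\subseteq\Th(\FullN)$.
Apply Lemma~\ref{lem:solovay} to $\PA+\tau$ with induction for these symbols.
By Fact~\ref{fact:basic}~(2), we can interpret $c_t$ as a standard number for which $U_{n+1}[c_t]$ is equivalent to $\theta_t$.
So the finite part has a model, and the claim follows by compactness.
\end{proof}

\subsection{Forcing in a block}

\begin{definition}\label{def:block}
An \emph{$n$-block} $B$ consists of an $n$-tower on a tree $T$, a poset $K$ in which every point lies below a maximal point, and a monotone map $f\colon K\to T$.
We call $f(w)$ the \emph{colour} of $w$.
Placing $M_w\coloneqq M_{f(w)}$ at $w$ gives a Kripke model, whose \emph{ordinary forcing} relation we denote by $\Vdash_B$.
We say that $B$ forces a sentence if all its points do.
\end{definition}

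The poset $K$ may be infinite and need not be definable in any $M_t$.

For Section~\ref{sec:loop}, we also need a modified forcing relation.
Let $\chi[\vec x]$ be an implication or a universal formula.
The \emph{local condition} for $\chi[\vec a]$ at a node $v$ is the following.
If $\chi$ is $\varphi\to\psi$, it says that $v$ forces $\psi[\vec a]$ provided that it forces $\varphi[\vec a]$.
If $\chi$ is $\forall y.\varphi$, it says that $v$ forces $\varphi[\vec a,b]$ for all $b\in M_v$.
The ordinary Kripke clause for $\chi$ at $w$ requires the local condition at every $v\geq w$.

\begin{definition}\label{def:guard}
A \emph{guard} for $B$ assigns, to each implication or universal formula $\chi[\vec x]$ and each colour $t$ of a maximal point, a relation $G^t_\chi$ definable in $M_t$.
\emph{Guarded forcing} is defined by the ordinary Kripke clauses, except that for $w$ to force $\chi[\vec a]$ we also require $\vec a\in G^{f(\ell)}_\chi$ for every maximal $\ell\geq w$.
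\end{definition}

Ordinary forcing is the case in which all the relations $G^t_\chi$ hold everywhere.
The following lemma is the reason why infinite frames cause no difficulty.

\begin{lemma}[Finiteness]\label{lem:finite}
Fix a guard and a formula $\varphi[\vec x]$, and let $X_w(\varphi)$ be the set of tuples $\vec a$ in $M_w$ such that $w$ forces $\varphi[\vec a]$.
Then $X_w(\varphi)$ is definable in $M_{\geq f(w)}$, and there are only finitely many pairs $(f(w),X_w(\varphi))$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$.
The atomic case holds because $T$ is finite.
For $\land$, $\lor$ and $\exists$, the set $X_w(\varphi)$ is an intersection, a union or a projection of the sets for the immediate subformulas.

Let $\chi$ be an implication or a universal formula, and let $Y_v$ be the set of tuples in $M_v$ satisfying its local condition at $v$.
By the induction hypothesis, $Y_v$ is definable in $M_{\geq f(v)}$, and there are finitely many pairs $(f(v),Y_v)$.
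Now $X_w(\chi)$ is the intersection of the restrictions to $M_w$ of the sets $Y_v$ for $v\geq w$ and $G^{f(\ell)}_\chi$ for maximal $\ell\geq w$.
These sets are definable in $M_{\geq f(w)}$, and they come from a finite list independent of $w$.
Both claims follow.
\end{proof}

\begin{proposition}\label{prop:block}
Let $B$ be an $n$-block.
\begin{enumerate}
\item For $\varphi\in\Sigma_{n+1}$, we have $w\Vdash_B\varphi[\vec a]$ iff $M_w\models\varphi[\vec a]$.
\item $B$ forces $\HA+\LEM{\Sigma_n}+\DNS$. If all its models are full, it also forces $\TAnn$.
\end{enumerate}
\end{proposition}
\begin{proof}
For formulas in $\Sigma_n\cup\Pi_n$, the equivalence in (1) follows from (T1) by induction on the formula.
It is preserved by existential quantification, which proves (1).
Together with (T1), it also gives $\LEM{\Sigma_n}$.

Suppose that $w$ forces $\varphi[0]$ and $\forall x.(\varphi[x]\to\varphi[x+1])$.
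For each $v\geq w$, the set $\{\,a\in M_v\mid v\Vdash_B\varphi[a]\,\}$ contains $0$ and is closed under successor.
It is all of $M_v$ by Lemma~\ref{lem:finite} and (T2).
Thus induction is forced, and the other axioms of $\HA$ are immediate.
Finally, forcing at a maximal point is classical truth, and every point lies below a maximal one.
This gives $\DNS$ and $\TAnn$.
\end{proof}

\subsection{Propositional values}
Take a propositional variable $e_t$ for each $t\in T$, and let a point $w$ force $e_t$ iff $f(w)\geq t$.

\begin{definition}\label{def:SP}
For $j\leq0$, let $\cS_j=\cP_j=\{\top,\bot\}$.
For $j\geq0$, let
\begin{itemize}
\item $\cS_{j+1}$ consist of the disjunctions of formulas $e_t\land A$ with $t\in T$ and $A\in\cP_j$;
\item $\cP_{j+1}$ consist of the conjunctions of formulas $e_t\to A$ with $t\in T$ and $A\in\cS_j$.
\end{itemize}
We ignore order and repetition in disjunctions and conjunctions, so these sets are finite.
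\end{definition}

\begin{lemma}\label{lem:value}
Let $B$ be an $n$-block, $\varphi[\vec x]$ a formula, $t\in T$, and $\vec a$ a tuple in $M_t$.
There is a propositional formula $A$ in the variables $e_s$ such that
\[w\Vdash_B\varphi[\vec a]\iff w\Vdash A\qquad\text{whenever }f(w)\geq t.\]
If $\varphi$ is in $\Sigma_j$ (resp.\ $\Pi_j$), we can take $A$ in $\cS_{j-n}$ (resp.\ $\cP_{j-n}$).
\end{lemma}
\begin{proof}
We show by induction that $A$ can be chosen from a finite set depending only on $\varphi$.
For atomic formulas take $\top$ or $\bot$.
For the connectives, combine the formulas already chosen.

Suppose that $A_{s,b}$ has been chosen for $\psi[\vec a,b]$, where $s\geq t$ and $b\in M_s$.
For $\exists y.\psi$ and $\forall y.\psi$ take, respectively,
\[\bigvee_{s\geq t}\ \bigvee_{b\in M_s}(e_s\land A_{s,b}),\qquad\bigwedge_{s\geq t}\ \bigwedge_{b\in M_s}(e_s\to A_{s,b}).\]
Only finitely many distinct formulas occur in these expressions.
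They restate the Kripke clauses, because the elements of $M_v$ are precisely the elements of the $M_s$ with $t\leq s\leq f(v)$.

For $j\leq n$, the last assertion follows from Proposition~\ref{prop:block}~(1) and (T1).
For $j>n$, use induction on $j$ and apply the displayed step to the whole leading string of quantifiers, with a tuple in place of $b$.
\end{proof}

\section{A propositional calculus for semi-classical axioms}\label{sec:calculus}

\subsection{The calculus}
Fix a propositional formula $\beta[p_1,\dots,p_k]$ with $k\geq1$.
Let $T_k$ be the tree of sequences of distinct elements of $\{1,\dots,k\}$, ordered by extension.
A sequence will record the order in which $k$ existential formulas acquire witnesses.
Let $\Tr$ consist of the formulas
\[e_{\langle\rangle},\qquad e_t\to e_s\quad(s\leq t),\qquad\lnot(e_s\land e_t)\quad(s,t\text{ incomparable}),\]
and put $d_i\coloneqq\bigvee\{\,e_t\mid i\text{ occurs in }t\,\}$.

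\begin{definition}\label{def:calculus}
For a set $\Gamma$ of schemes, let $\Gamma^{n,k}$ be the set of all formulas obtained from members of $\Gamma$ by substituting
\begin{itemize}
\item a member of $\cS_{j-n}$ for each variable of sort $\Sigma_j$,
\item a member of $\cP_{j-n}$ for each variable of sort $\Pi_j$,
\item any formula in the variables $e_t$ for each remaining variable,
\end{itemize}
where the underlying tree is $T_k$.
We write $\Gamma\vdash_n\beta$ if $\Tr\cup\Gamma^{n,k}\vdash_{\IPC}\beta[d_1,\dots,d_k]$.
\end{definition}

\begin{theorem}[Completeness]\label{thm:calculus}
For every set $\Gamma$ of schemes, every $\beta$ and every $n$, the following are equivalent:
\begin{enumerate}
\item $\Gamma\vdash_n\beta$;
\item $\HA+\LEM{\Sigma_n}+\Gamma\vdash\Sch{\Sigma_{n+1}}{\beta}$;
\item $\HA+\LEM{\Sigma_n}+\Gamma+\TAnn\vdash\Sch{\Sigma_{n+1}}{\beta}$.
\end{enumerate}
If they fail, then some $n$-block of full models forces $\Gamma$ and does not force $\Sch{\Sigma_{n+1}}{\beta}$.
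\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2).
We work in $\HA+\LEM{\Sigma_n}$.
Let $\sigma_i=\exists x.\pi_i[x]$ for $1\leq i\leq k$, with $\pi_i\in\Pi_n$ and possibly with parameters.
Recoding the witnesses of $\sigma_i$ as numbers congruent to $i$ modulo $k$, we may assume that no number satisfies two of the $\pi_i$.
For $t=\langle i_1,\dots,i_m\rangle\in T_k$, put
\begin{equation}\label{eq:eps}
\varepsilon_t\coloneqq\bigwedge_{a=1}^{m}\exists x.\Bigl(\pi_{i_a}[x]\land\bigwedge_{i\notin\{i_1,\dots,i_{a-1}\}}\forall y<x.\lnot\pi_i[y]\Bigr).
\end{equation}
By Fact~\ref{fact:basic}, this is equivalent to a $\Sigma_{n+1}$ formula.
We substitute $\varepsilon_t$ for $e_t$ and check three things.

First, the formulas in $\Tr$ become provable.
Only the last kind needs an argument.
If $s$ and $t$ first differ at position $a$, then neither of the witnesses for the $a$-th conjuncts of $\varepsilon_s$ and $\varepsilon_t$ is smaller than the other.
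So they are equal and satisfy two different $\pi_i$, a contradiction.

Second, $d_i$ becomes equivalent to $\sigma_i$.
Clearly $\varepsilon_t\to\sigma_i$ if $i$ occurs in $t$.
Conversely, assume $\sigma_i$ and $\varepsilon_t$, where $i$ does not occur in $t$.
Since the $\pi_{i'}$ are decidable, there is a least $x$ satisfying some $\pi_{i'}$ with $i'$ not in $t$.
Then $\varepsilon_{t'}$ holds, where $t'$ is $t$ followed by $i'$.
Starting from the empty sequence, we reach a sequence containing $i$ in at most $k$ steps.

Third, for $j\geq0$, the members of $\cS_j$ and $\cP_j$ become equivalent to formulas in $\Sigma_{n+j}$ and $\Pi_{n+j}$, respectively.
This follows by induction from Fact~\ref{fact:basic}~(1) and \eqref{eq:imp}.
Hence all members of $\Gamma^{n,k}$ become consequences of $\Gamma$.
The derivation given by (1) therefore becomes a proof of $\beta[\sigma_1,\dots,\sigma_k]$.

(2)$\Rightarrow$(3) is trivial.

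(3)$\Rightarrow$(1).
Suppose that (1) fails, and let $K$ be the canonical model of $\Tr\cup\Gamma^{n,k}$.
For $w\in K$, the set $\{\,t\mid e_t\in w\,\}$ is a nonempty downward closed chain.
Let $f(w)$ be its largest element.
Then $f$ is monotone, and $w\Vdash e_t$ iff $f(w)\geq t$.
Together with a marked $n$-tower of full models on $T_k$ (Lemma~\ref{lem:full}), this gives an $n$-block $B$.

Consider a scheme in $\Gamma$, formulas of the right sorts for its variables, and values in $M_w$ for their free variables.
By Lemma~\ref{lem:value}, the resulting sentence is equivalent above $w$ to a member of $\Gamma^{n,k}$.
So $B$ forces $\Gamma$.
It forces $\HA+\LEM{\Sigma_n}+\TAnn$ by Proposition~\ref{prop:block}~(2).

Let $\sigma_i$ be a $\Sigma_{n+1}$ form of $\bigvee\{\,\theta_t\mid i\text{ occurs in }t\,\}$.
By Proposition~\ref{prop:block}~(1), the sentence $\sigma_i$ is forced at the same points as $d_i$.
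Some point does not force $\beta[d_1,\dots,d_k]$, so $B$ does not force $\Sch{\Sigma_{n+1}}{\beta}$.
This refutes (3) and proves the last assertion.
\end{proof}

Definition~\ref{def:calculus} involves only the differences $j-n$.
Thus every derivability or underivability result of the form (2) remains valid when all indices are raised by the same amount.
We can also remove $\LEM{\Sigma_n}$ from the hypotheses.

\begin{corollary}\label{cor:decide}
For every set $\Gamma$ of schemes and every semi-classical axiom $Q=\Ax_n(\beta)$, the following are equivalent:
\begin{enumerate}
\item $\Gamma\vdash_m p\lor\lnot p$ for all $m<n$, and $\Gamma\vdash_n\beta$;
\item $\HA+\Gamma\vdash Q$;
\item $\HA+\Gamma+\TAnn\vdash Q$.
\end{enumerate}
For finite sets $\Gamma$ of restricted schemes, these conditions are decidable.
\end{corollary}
\begin{proof}
Under (1), Theorem~\ref{thm:calculus} successively gives $\LEM{\Sigma_1},\dots,\LEM{\Sigma_n}$ and then $\Sch{\Sigma_{n+1}}{\beta}$.
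So (2) holds, and hence (3).
Under (3), condition (3) of that theorem holds for each of the clauses in (1).
For finite restricted $\Gamma$, the sets $\Gamma^{m,k}$ are finite and computable, and $\IPC$ is decidable.
\end{proof}

To show $\Gamma\nvdash_n\beta$, it suffices to give a poset with a monotone colouring by $T_k$ that forces $\Gamma^{n,k}$ but not $\beta[d_1,\dots,d_k]$.
Note that whether a point forces a member of $\cS_1$ depends only on its colour.

\begin{example}\label{ex:pair}
We use the formulas of Example~\ref{ex:abhk}.

(1) Take a root of colour $\langle\rangle$ below three maximal points of colours $\langle\rangle$, $\langle1\rangle$ and $\langle2\rangle$.
If the root forces $\lnot\lnot A$ with $A\in\cS_1$, then the maximal point of colour $\langle\rangle$ forces $A$, and so the root does.
On the other hand, the root forces $\lnot\lnot(\lnot d_1\lor\lnot d_2)$ but neither $\lnot d_1$ nor $\lnot d_2$.
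This strengthens \eqref{eq:nakata} to
\[\HA+\SDNE+\TAnn\nvdash\PPDNE.\]
In particular, the separation holds at every level in the presence of full $\DNS$.

(2) Take a two-element chain coloured $\langle\rangle<\langle1\rangle$.
It forces $\lnot A\lor\lnot\lnot A$ and $\lnot\lnot(\lnot A\lor\lnot A')\to\lnot A\lor\lnot A'$ for all $A$ and $A'$, but not $\lnot\lnot d_1\to d_1$.
So $\SDNE$ does not follow from $\PPDNE$, even with $\mathbf{WLEM}$ for all formulas.
In particular, $\LEM{\Sigma_n}$ does not imply $\LEM{\Sigma_{n+1}}$.
\end{example}

\subsection{The de Jongh property}
The same blocks give the following extension of \cite{dJVV}.
No completeness assumption on the logic is needed, and the substitution does not depend on it.

\begin{theorem}\label{thm:dejongh}
For all $n$ and $k$, there are $\Pi_{n+2}$ sentences $\pi_1,\dots,\pi_k$ such that, for every intermediate logic $\Lambda$ and every $\beta[p_1,\dots,p_k]$,
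\[\HA+\LEM{\Sigma_n}+\DNS+\Lambda\vdash\beta[\pi_1,\dots,\pi_k]\iff\beta\in\Lambda.\]
In particular, the propositional logic of $\HA+\Lambda$ is $\Lambda$.
\end{theorem}
\begin{proof}
List the subsets of $\{1,\dots,k\}$ as $X_0,\dots,X_N$ so that $X_a\subseteq X_b$ implies $a\leq b$.
Apply Lemma~\ref{lem:solovay} to $\PA$ and the chain $\{0,\dots,N\}$, obtaining an $n$-tower marked by sentences $\theta_a$.
By \eqref{eq:imp}, there is a $\Pi_{n+2}$ sentence $\pi_i$ equivalent over $\HA+\LEM{\Sigma_n}$ to
\[\bigwedge\{\,\theta_a\to\theta_{a+1}\mid i\notin X_a\,\}.\]
This makes sense because $i\in X_N$.

Only the forward implication needs proof, so suppose $\beta\notin\Lambda$.
Let $K$ be the canonical model of $\Lambda$ in the variables $p_1,\dots,p_k$.
Define $f(w)$ by $X_{f(w)}=\{\,i\mid w\Vdash p_i\,\}$.
This map is monotone, so we obtain an $n$-block $B$.
On $K$, the variable $e_a$ is equivalent to $\bigvee_{b\geq a}\bigwedge_{i\in X_b}p_i$.
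By Lemma~\ref{lem:value}, every sentence with parameters in $M_w$ is thus equivalent above $w$ to a formula in $p_1,\dots,p_k$.
Since $\Lambda$ is closed under substitution, $B$ forces all its arithmetical instances.
It forces the other axioms by Proposition~\ref{prop:block}.

A point $w$ forces $\theta_a\to\theta_{a+1}$ iff no $v\geq w$ has colour $a$.
Hence $w\Vdash_B\pi_i$ iff every $v\geq w$ forces $p_i$, that is, iff $w\Vdash p_i$.
Some point of $K$ does not force $\beta$, and this point does not force $\beta[\pi_1,\dots,\pi_k]$.
\end{proof}

\section{Loop models}\label{sec:loop}

To force the negation of an axiom, we must make it fail again above every node, each time at a new parameter.
Obtaining new parameters from elementary extensions is familiar from the Kripke models of Hendtlass and Lubarsky \cite{HL}.
Our difficulty is that the extensions inside a block change the truth of arithmetical formulas, while induction must hold at every node.
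We avoid iterating the construction.
Instead, we attach blocks to a node carrying $\N$, and use guards to make each maximal point a nonstandard copy of that node.
This is possible because a full model has a symbol for every relation on $\N$, including the forcing relations that we are defining.

\subsection{Forcing in a loop model}

\begin{definition}\label{def:loop}
A \emph{loop model} consists of a poset $W$, a monotone map $\nu\colon W\to\N$, and for each $u\in W$ a set $\cB_u$ of $\nu(u)$-blocks in which $M_\ell$ is full for every maximal point $\ell$.

Its \emph{nodes} are the elements of $W$, called \emph{base nodes}, and the points of the blocks, taken disjointly.
A base node carries the structure $\N$.
The order is generated by the orders of $W$ and of the blocks, and by $u<w$ for each point $w$ of a block in $\cB_u$.

We define $\Vdash$ by recursion on formulas.
At base nodes we use the ordinary Kripke clauses for this order.
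Put
\[R^u_\varphi\coloneqq\{\,\vec a\text{ in }\N\mid u\Vdash\varphi[\vec a]\,\}.\]
In a block belonging to $\cB_u$ we use guarded forcing, where $G^t_\chi$ is the interpretation of the symbol $R^u_\chi$ in $M_t$.
\end{definition}

The definition is not circular.
The clause for $\chi$ at a base node refers only to the immediate subformulas of $\chi$, so $R^u_\chi$ is available when we treat $\chi$ in the blocks.
By \emph{transfer} we mean that a sentence true in $\FullN$ holds in every full model.

\begin{lemma}\label{lem:loop}
Forcing in a loop model is monotone.
Moreover, the following hold in each block belonging to $\cB_u$.
\begin{enumerate}
\item For a maximal point $\ell$ and $\vec a$ in $M_\ell$, we have $\ell\Vdash\varphi[\vec a]$ iff $M_\ell\models R^u_\varphi[\vec a]$.
\item For any point $w$ and standard $\vec a$, we have $w\Vdash\varphi[\vec a]$ iff $u\Vdash\varphi[\vec a]$.
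\end{enumerate}
\end{lemma}
\begin{proof}
Monotonicity is proved by induction on the formula.
The only new case is that of an implication or universal formula $\chi$, passing from $u$ to a point $w$ of a block in $\cB_u$.
If $u\Vdash\chi[\vec a]$, then the local conditions hold above $w$.
Also $\FullN\models R^u_\chi[\vec a]$, so the guard holds by transfer.

We prove (1) by induction on $\varphi$.
For atomic formulas, $\land$, $\lor$ and $\exists$, transfer the clause at $u$.
For example, $\FullN$ satisfies $\forall\vec x.(R^u_{\exists y.\psi}[\vec x]\leftrightarrow\exists y.R^u_\psi[\vec x,y])$.
For an implication or universal formula, the forward direction is the guard.
For the converse, we need the local condition at $\ell$.
It follows from the induction hypothesis and the transfer of
\[R^u_{\varphi\to\psi}[\vec x]\to(R^u_\varphi[\vec x]\to R^u_\psi[\vec x]),\qquad R^u_{\forall y.\psi}[\vec x]\to\forall y.R^u_\psi[\vec x,y].\]

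For (2), choose a maximal $\ell\geq w$.
By (1) and transfer, $u$ and $\ell$ agree on $\varphi[\vec a]$.
By monotonicity, $w$ agrees with them.
\end{proof}

\subsection{Soundness}

\begin{theorem}[Soundness for $\HA$]\label{thm:sound}
At every node of a loop model, the forced sentences contain $\HA$ and are closed under intuitionistic consequence.
A base node $u$ forces the universal closure of $\varphi$ iff every node above $u$ forces $\varphi$ under all assignments.
\end{theorem}
\begin{proof}
First, forcing commutes with the substitution of terms.
This is the usual induction on formulas.
For an implication or universal formula, it is proved first at base nodes, and the corresponding equivalence between guards then follows by transfer.

Call a sequent $\Xi\Rightarrow\varphi$, with $\Xi$ finite, \emph{valid} if each node that forces $\Xi$ under an assignment also forces $\varphi$ under it.
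We check the rules of natural deduction.
A node that forces an implication or a universal formula satisfies its local condition.
So all rules except the introduction of $\to$ and $\forall$ preserve validity as in Kripke semantics.

Let $\Xi\Rightarrow\chi$ be the conclusion of one of these two rules, with a valid premise.
By monotonicity, if a node forces $\Xi$, then the local condition for $\chi$ holds at every node above it.
Hence the conclusion holds at each base node $u$, which means that
\[\FullN\models\forall\vec x.\Bigl(\bigwedge_{\xi\in\Xi}R^u_\xi[\vec x]\to R^u_\chi[\vec x]\Bigr).\]
Now let $w$ be a point of a block in $\cB_u$ that forces $\Xi$ at $\vec a$.
Every maximal $\ell\geq w$ does so too.
By Lemma~\ref{lem:loop}~(1) and transfer, $M_\ell\models R^u_\chi[\vec a]$.
Thus the guard holds, and $w\Vdash\chi[\vec a]$.

The axioms of $\HA$ other than induction can be written as sequents of atomic formulas, and these hold in each structure.
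It remains to check
\[\varphi[0],\ \forall y.(\varphi[y]\to\varphi[y+1])\Rightarrow\varphi[z].\]
If a node $v$ forces the antecedent, then $\{\,a\mid v\Vdash\varphi[a]\,\}$ contains $0$ and is closed under successor.
At a base node, it is therefore $\N$.
At a point of a block, it is $M_v$ by Lemma~\ref{lem:finite} and (T2).

For the last assertion, observe that the nodes above $u$ form a loop model, and apply the rules for $\forall$ in it.
\end{proof}

\subsection{Semi-classical axioms in a loop model}
We say that $\varphi$ is \emph{settled at $u$} if $R^{u'}_\varphi=R^u_\varphi$ for all base nodes $u'\geq u$.

\begin{lemma}\label{lem:settled}
Let $u$ be a base node.
\begin{enumerate}
\item If $n\leq\nu(u)$ and $\varphi\in\Sigma_{n+1}$, then a node above $u$ forces $\varphi[\vec a]$ iff its structure satisfies $\varphi[\vec a]$. In particular, $\varphi$ is settled at $u$.
\item Let $\varphi_1,\dots,\varphi_k$ be settled at $u$, and let $\alpha$ be a propositional formula. Then $\alpha[\vec\varphi\,]$ is settled at $u$. Its value is computed from those of the $\varphi_i$ by classical truth tables at $u$, and by the ordinary Kripke clauses in each block in $\cB_u$.
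\end{enumerate}
\end{lemma}
\begin{proof}
(1) All embeddings between nodes above $u$ preserve and reflect $\Sigma_n$ formulas.
Within a block, this is (T1), since $\nu$ is monotone.
For $\N\subseteq M_w$, take a maximal $\ell\geq w$ and note that both $\N\subseteq M_\ell$ and $M_w\subseteq M_\ell$ have this property.

We now use induction on formulas in $\Sigma_n\cup\Pi_n$.
Let $\chi$ be an implication or a universal formula in this class.
By the induction hypothesis and absoluteness, the local conditions above a node hold iff $\chi[\vec a]$ is true in its structure.
This proves the claim at base nodes.
By transfer, the guard at $\ell$ then says that $M_\ell\models\chi[\vec a]$, which adds nothing.
The clauses for $\land$, $\lor$ and $\exists$ are classical, so the claim extends to $\Sigma_{n+1}$.

(2) It suffices to treat $\varphi\to\psi$, where $\varphi$ and $\psi$ are settled at $u$.
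By Lemma~\ref{lem:loop}~(2), all nodes above $u$ agree on $\varphi$ and $\psi$ at standard parameters.
Hence, for every $u'\geq u$,
\[\FullN\models\forall\vec x.\bigl(R^{u'}_{\varphi\to\psi}[\vec x]\leftrightarrow(R^u_\varphi[\vec x]\to R^u_\psi[\vec x])\bigr).\]
This proves the assertions about base nodes.
By transfer and Lemma~\ref{lem:loop}~(1), the guard for $\varphi\to\psi$ at a maximal point is just the local condition there.
So it is redundant.
\end{proof}

\begin{proposition}\label{prop:axiom}
Let $u$ be a base node, and let $Q=\Ax_n(\beta)$ with $n\leq\nu(u)$.
Then $u\Vdash Q$ iff, for every $u'\geq u$, each block in $\cB_{u'}$ forces $Q$ in the ordinary sense.
\end{proposition}
\begin{proof}
The sentence $Q$ is a conjunction of universal closures of formulas $\alpha[\vec\varphi\,]$, where $\alpha$ is a classical tautology and $\varphi_i\in\Sigma_{n+1}$.
By Theorem~\ref{thm:sound}, $u\Vdash Q$ iff all nodes above $u$ force these formulas under all assignments.
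The base nodes do so by Lemma~\ref{lem:settled}.
In a block $B\in\cB_{u'}$, the relations $\Vdash$ and $\Vdash_B$ agree on these formulas, by the same lemma and Proposition~\ref{prop:block}~(1).
\end{proof}

\section{Relations between semi-classical axioms}\label{sec:main}

\subsection{The main theorem}
Let $Q_1,\dots,Q_m$ be semi-classical axioms, not necessarily of the same level.
Their \emph{Horn theory} $H$ is the set of propositional formulas $\bigwedge_{i\in I}q_i\to q_j$ such that $\HA\vdash\bigwedge_{i\in I}Q_i\to Q_j$.
The set $I$ may be empty.

\begin{theorem}\label{thm:main}
For every propositional formula $A[q_1,\dots,q_m]$,
\[\HA\vdash A[Q_1,\dots,Q_m]\iff H\vdash_{\IPC}A.\]
Consequently, it is decidable whether a given propositional combination of semi-classical axioms is provable in $\HA$.
\end{theorem}
\begin{proof}
The backward implication is clear.
Decidability follows from the equivalence, since $H$ can be computed by Corollary~\ref{cor:decide}.

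Suppose $H\nvdash_{\IPC}A$, and write $Q_i=\Ax_{n_i}(\beta_i)$.
Let $W$ be the canonical model of $H$.
For $u\in W$, let $\Gamma_u$ be the set of schemes making up those $Q_i$ with $q_i\in u$.
Since $u$ contains $H$,
\begin{equation}\label{eq:closed}
\HA+\Gamma_u\vdash Q_j\iff q_j\in u.
\end{equation}
Let $\nu(u)$ be the largest $n$ such that $\HA+\Gamma_u\vdash\LEM{\Sigma_n}$.
It exists by Example~\ref{ex:pair}~(2), because $\Gamma_u$ follows from $\LEM{\Sigma_N}$ for large $N$.
The map $\nu$ is monotone.

For each tautology $\beta$ with $\HA+\Gamma_u\nvdash\Ax_{\nu(u)}(\beta)$, Theorem~\ref{thm:calculus} gives a $\nu(u)$-block of full models that forces $\Gamma_u$ but not $\Ax_{\nu(u)}(\beta)$.
Let $\cB_u$ consist of one such block for each such $\beta$.
This defines a loop model.
We claim that
\begin{equation}\label{eq:realize}
u\Vdash Q_j\iff q_j\in u.
\end{equation}

If $q_j\in u$, then $n_j\leq\nu(u)$.
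For $u'\geq u$, each block in $\cB_{u'}$ forces $\Gamma_{u'}$, and hence $Q_j$.
So $u\Vdash Q_j$ by Proposition~\ref{prop:axiom}.

Suppose $q_j\notin u$.
Then $n_j\geq\nu(u)$ by \eqref{eq:closed}, since $Q_j$ follows from $\LEM{\Sigma_{n_j+1}}$.
Let $\beta$ be $\beta_j$ if $n_j=\nu(u)$, and $p\lor\lnot p$ otherwise.
In both cases, $Q_j$ implies $\Ax_{\nu(u)}(\beta)$ over $\HA$, while $\Gamma_u$ does not.
By Proposition~\ref{prop:axiom}, the block chosen for $\beta$ prevents $u$ from forcing $\Ax_{\nu(u)}(\beta)$.
So $u\nVdash Q_j$ by Theorem~\ref{thm:sound}, and \eqref{eq:realize} is proved.

By Lemma~\ref{lem:loop}~(2), every node above $u$ forces the same sentences as some base node above $u$.
Therefore the Kripke clauses for propositional combinations of sentences can be evaluated in $W$ alone.
By \eqref{eq:realize} and induction on $C$, we obtain $u\Vdash C[Q_1,\dots,Q_m]$ iff $C\in u$, for every propositional formula $C$.
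Some $u$ does not contain $A$, so $\HA\nvdash A[Q_1,\dots,Q_m]$ by Theorem~\ref{thm:sound}.
\end{proof}

\begin{corollary}\label{cor:pair}
For every $n$ and every propositional formula $A[p,q]$,
\[\HA\vdash A[\SDNE,\ \PPDNE]\iff{}\vdash_{\IPC}A[p,q].\]
That is, these two sentences generate a free Heyting algebra over $\HA$.
\end{corollary}
\begin{proof}
By Example~\ref{ex:pair}, neither axiom implies the other.
So their Horn theory consists of intuitionistic tautologies.
\end{proof}

Nakata's separation \eqref{eq:nakata} is the case $A=(p\land\lnot\lnot q\to q)$.
For arbitrary axioms, double negation behaves as follows.

\begin{corollary}\label{cor:dn}
Let $\Gamma$ be a set of semi-classical axioms and $Q$ a semi-classical axiom.
The following are equivalent:
\begin{enumerate}
\item $\HA+\Gamma\vdash Q$;
\item $\HA+\Gamma+\TAnn\vdash Q$;
\item $\HA+\Gamma\vdash\lnot\lnot Q$.
\end{enumerate}
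\end{corollary}
\begin{proof}
By Corollary~\ref{cor:decide}, only (3)$\Rightarrow$(1) remains, and we may assume that $\Gamma$ is finite.
Suppose that (1) fails.
The classical valuation making the members of $\Gamma$ true and $Q$ false satisfies the Horn theory of $\Gamma\cup\{Q\}$.
It falsifies the formula corresponding to $\bigwedge\Gamma\to\lnot\lnot Q$.
So (3) fails by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Goodman's theorem \cite{Goodman} states that arithmetic in all finite types with the axiom of choice is conservative over $\HA$.
Hence Theorem~\ref{thm:main} and its corollaries also hold over that theory, for the same first-order axioms.
\end{remark}

\subsection{The role of $\LEM{\Sigma_n}$}
We now show that our results do not extend to all restricted schemes.
Part (1) below says that $\DNS$ ceases to be conservative as soon as the conclusion in Theorem~\ref{thm:calculus} is raised by one level.
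Parts (2) and (3) concern Corollary~\ref{cor:dn} and Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:limits}
The following hold.
\begin{enumerate}
\item For every $n$, the theory $\HA+\LEM{\Sigma_n}+\WLEM{\Sigma_{n+2}}$ does not prove $\WLEM{\Pi_{n+2}}$, but it does so when $\DNS$ is added.
\item There are a finite set $\Gamma$ of classically valid restricted schemes and a semi-classical axiom $Q$ such that $\HA+\Gamma$ proves $\lnot\lnot Q$ but not $Q$.
\item The equivalence in Theorem~\ref{thm:main} fails for the pair $\WLEM{\Pi_3}$, $\LEM{\Sigma_1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Fujiwara and Kurahashi \cite[Section~4.2]{FK22} prove that $\WLEM{\Sigma_k}$ and $\WLEM{\Pi_k}$ are equivalent over $\HA$ with $\DNS$ for $\Sigma_{k-1}$ formulas.
This gives the second assertion.

The consequences of $\PA$ and the true $\Pi_{n+1}$ sentences form a $\Sigma_{n+2}$ set, whereas the true $\Pi_{n+2}$ sentences do not.
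So there are a true $\Pi_{n+2}$ sentence $\pi$ and a model of $\PA+\lnot\pi$ satisfying all true $\Pi_{n+1}$ sentences.
This model satisfies $\Con_n(S)$ for each theory $S$ used in the proof of Lemma~\ref{lem:full}.
By Fact~\ref{fact:act} and the same compactness argument, there is an $n$-tower $M_0\subseteq M_1$ with $M_0\models\lnot\pi$ and $M_1$ full.
Let $B$ be the two-element chain carrying this tower.

Let $W$ have a root $u_0$ and two maximal elements $u_1$ and $u_2$.
Put $\nu=n$, $\cB_{u_2}=\{B\}$, and $\cB_{u_0}=\cB_{u_1}=\emptyset$.
This loop model forces $\LEM{\Sigma_n}$ by Proposition~\ref{prop:axiom}.
Forcing at $u_1$ is truth in $\N$, so $u_1\Vdash\pi$.
The lower point of $B$ does not force $\pi$, by Lemma~\ref{lem:settled}~(1).
Hence $u_2\Vdash\lnot\pi$ by Lemma~\ref{lem:loop}~(2), and $u_0\nVdash\lnot\pi\lor\lnot\lnot\pi$.

By Fact~\ref{fact:basic}~(3), any $\varphi\in\Sigma_{n+2}$ is equivalent in the model to $\exists y.\lnot\sigma$ with $\sigma\in\Sigma_{n+1}$.
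By Lemma~\ref{lem:settled}, a base node forces $\varphi[\vec a]$ iff it is true in $\N$.
Thus $\varphi$ is settled at every base node.
Since $B$ is a chain, Lemma~\ref{lem:settled}~(2) shows that all nodes force $\lnot\varphi\lor\lnot\lnot\varphi$.
So $u_0\Vdash\WLEM{\Sigma_{n+2}}$.

(2) Let $\delta[q,q']$ be $\lnot(q\land q')\to\lnot q\lor\lnot q'$, and let $Q=\Ax_0(\delta)$.
Let $\Gamma$ consist of
\[\lnot\lnot p\to p\lor\delta[q,q'],\qquad(z\leftrightarrow\lnot\lnot q)\to\delta[q,q'],\]
where $p,q,q'$ have sort $\Sigma_1$ and $z$ has sort $\Pi_3$.

Apply \eqref{eq:eps} with $n=0$ and $k=2$ to a universal pair $\sigma_1[x],\sigma_2[x]$ of $\Sigma_1$ formulas, and put $\psi[x]\coloneqq\lnot\varepsilon_{\langle1\rangle}\lor\lnot\varepsilon_{\langle2\rangle}$.
This formula is equivalent to $\delta[\varepsilon_{\langle1\rangle},\varepsilon_{\langle2\rangle}]$ and implies $\delta[\sigma_1,\sigma_2]$.
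So $Q$ is equivalent to $\forall x.\psi[x]$.

Work in $\HA+\Gamma+\lnot Q$, and let $\sigma\in\Sigma_1$.
The formula $\chi\coloneqq\forall x.(\sigma\lor\psi[x])$ is equivalent to a $\Pi_3$ formula.
The first scheme gives $\lnot\lnot\sigma\to\chi$.
Conversely, $\chi\land\lnot\sigma$ implies $Q$, so $\chi\to\lnot\lnot\sigma$.
The second scheme now gives $\delta[\sigma,\sigma']$ for every $\sigma'\in\Sigma_1$.
Hence $Q$ holds, a contradiction.
Thus $\HA+\Gamma\vdash\lnot\lnot Q$.

To show $\Gamma\nvdash_0\delta$, take a root below a maximal point $b$ and two disjoint chains $w_1<a_1$ and $w_2<a_2$.
Give $a_i$ the colour $\langle i\rangle$ and all other points the colour $\langle\rangle$.
The root does not force $\delta[d_1,d_2]$, while the other points force all instances of $\delta$.
So we need only check $\Gamma^{0,2}$ at the root.
The first scheme holds there as in Example~\ref{ex:pair}~(1).

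For the second, suppose that $\delta[A,A']$ fails at the root, with $A,A'\in\cS_1$.
Then $A$ is forced at exactly one point, some $a_i$.
So $\lnot\lnot A$ is forced at $w_i$ but not at $b$.
By induction on $j$, every member of $\cS_j\cup\cP_j$ forced at $w_i$ is also forced at $b$.
Therefore the root does not force $Z\leftrightarrow\lnot\lnot A$ for any $Z\in\cP_3$, as required.

(3) Let $P=\WLEM{\Pi_3}$ and $Q=\LEM{\Sigma_1}$.
For quantifier-free $\rho$, the formula $(\exists y.\rho[y])\lor\lnot\exists y.\rho[y]$ is equivalent in $\HA$ to $\exists y\forall y'.(\rho[y]\lor\lnot\rho[y'])$.
So $Q$ is equivalent to a $\Pi_3$ sentence, and $\HA\vdash P\to\lnot Q\lor\lnot\lnot Q$.
However, $P$ does not imply $Q$, by Example~\ref{ex:pair}~(2).
Take a root with two maximal points, with $p$ forced everywhere and $q$ forced at just one maximal point.
This model forces the Horn theory of the pair, but not $p\to\lnot q\lor\lnot\lnot q$.
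\end{proof}

\section{Conclusion}

For the axioms $\Ax_n(\beta)$, all propositional relations over $\HA$, including those involving double negations, are now determined by the calculus of Definition~\ref{def:calculus}.
Corollary~\ref{cor:decide} allows arbitrary schemes as hypotheses.
We have not settled whether derivability remains decidable when the \emph{conclusion} is an arbitrary restricted scheme, such as $\Sch{\Sigma_2}{\beta}$ in the absence of $\LEM{\Sigma_1}$.
By Proposition~\ref{prop:limits}~(1), a complete semantics for that problem must include models in which $\DNS$ fails.
We also do not know how the classification changes when function parameters and countable choice are allowed together.

\end{document}
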